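\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist{noitemsep}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Par}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\R^m}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\BVd}{\dot{BV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
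\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}
\newcommand{\step}[1]{\par\noindent\textbf{(#1)}}
\newcommand{\claim}[2]{\begin{enumerate}\item[(#1)]\textit{#2}\end{enumerate}}

\begin{document}

\title[Divergence operators in arbitrary open sets]{Divergence operators in arbitrary open sets:\\ Curves and small perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence equation, Lipschitz-free space, strong charge}
\subjclass[2020]{Primary 35F15; Secondary 26B20, 46B04, 46E35}

\begin{abstract}
We determine the range of the divergence on $L_1(\Omega;\Rm)$ and on $C_0(\Omega;\Rm)$, and the infimum of the norms of solutions, for every open set $\Omega\subset\Rm$. The first range is the Lipschitz-free space of a distance defined by the curves that have no length outside $\Omega$. When $\Omega$ has finite volume, the second consists of the additive set functions that are $o(P(E))$ as the perimeter $P(E)$ tends to $0$; in general a condition at infinity is added. As a consequence, the geometric hypotheses in recent theorems of De Pauw are replaced by necessary and sufficient ones.
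\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Foreword}
Let $m\geq2$ and let $\Omega\subset\Rm$ be open and non-empty. We consider the equation $\dv v=F$, where $v$ is required to be either summable, or continuous and vanishing at the boundary and at infinity. Singular integrals do not apply in these classes, and existence is usually proved by duality, following Bourgain--Brezis \cite{BB} and De Pauw--Pfeffer \cite{DPP}. For $\Omega=\Rm$, the admissible $F$ were identified by C\'uth--Kalenda--Kaplick\'y \cite{CKK} and Godefroy--Lerner \cite{GL} in the first class, and by De Pauw--Torres \cite{DPT} in the second.

De Pauw \cite{DP} recently treated other open sets and obtained the following.
\begin{enumerate}
\item[(1)] If $\partial\Omega$ is Lebesgue-null, then $\dv$ maps $L_1(\Omega;\Rm)$ onto the free space $\cF(\Omega)$ exactly when $\Omega$ is uniformly connected by pencils of curves \cite[Theorem B]{DP}.
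\item[(2)] The range of $\dv$ on $C_0(\Omega;\Rm)$ is described if $\Omega$ satisfies a $(p,1)$-Poincar\'e inequality with $p>1$, or if it is a bounded, connected $BV$-extension set. For the second description, the $(1,1)$-Poincar\'e inequality is necessary \cite[Theorems C and E]{DP}.
\item[(3)] On such extension sets, the range contains the mean-zero functions in a certain subspace of weak $L_m$, and the mean-zero measures that obey a weighted density condition \cite[Theorems D and F]{DP}.
\end{enumerate}
We describe both ranges with no hypothesis on $\Omega$ (Theorems \ref{A}--\ref{D}). We then find the exact conditions on $\Omega$ under which the conclusions in (1), (2) and (3) hold (Theorems \ref{A}, \ref{E} and \ref{F}).

\subsection{Summable fields}
For $a,b\in\Omega$ put
\[
\rho(a,b)=\inf\{\operatorname{length}\gamma:\ \gamma\text{ joins $a$ to $b$ in $\Rm$ and }\cH^1(\im\gamma\setminus\Omega)=0\}\in[0,\infty].
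\]
Let $\cF(\Omega)$ and $\cF(\Omega,\rho)$ be the Lipschitz-free spaces of $\Omega$ for the Euclidean distance and for $\rho$, and let $\iota:\cF(\Omega,\rho)\to\cF(\Omega)$ be the canonical map; see \ref{rho}. As in \cite{DP}, $\la u,\dv v\ra=-\int_\Omega\nabla u\cdot v$ for Lipschitz $u$.

\begin{IntroTheorem}\label{A}
Let $\Omega$ be any open set and consider $\dv:L_1(\Omega;\Rm)\to\cF(\Omega)$.
\begin{enumerate}
\item[(A)] The map $\iota$ is injective, it has the same range as $\dv$, and
\[
\inf\{\|v\|_{L_1}:\dv v=\iota(G)\}=\|G\|_{\cF(\Omega,\rho)}\qquad\text{for all }G\in\cF(\Omega,\rho).
\]
The kernel of $\dv$ consists of the fields whose extension by zero is solenoidal in $\Rm$.
\item[(B)] The operator $\dv$ is surjective if and only if $\Lambda=\sup_{a\neq b}\rho(a,b)/|a-b|$ is finite. In that case $\Lambda$ is the least constant such that $\inf\{\|v\|_{L_1}:\dv v=F\}\leq\Lambda\|F\|_{\cF(\Omega)}$ for all $F$.
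\end{enumerate}
\end{IntroTheorem}

So one curve does the work of a pencil, and the boundary may have positive measure. For such boundaries the pencil condition of \cite{DP} is not sufficient, \ref{ex.cantor}. Conclusion (A) does not follow from a duality with Euclidean Lipschitz functions, \ref{ex.soft}.

Conclusion (A) extends the results of \cite{CKK} for convex sets and of Bouchitt\'e--Champion--Jimenez \cite{BCJ} for Lipschitz domains. Flores \cite{Fl} states such an isometry for all domains, with the intrinsic distance in place of $\rho$. These distances may differ, and the canonical isometry then holds for $\rho$ only, \ref{ex.slit}. Conclusion (B) has a counterpart for metric $1$-currents, which need not be absolutely continuous: Bate et al.\ \cite{BCTVW} show that their boundaries fill the free space of a complete separable metric space exactly when it is quasiconvex. See also \cite{AB} and, for a related distance defined by curves that neglect null sets, \cite{DJS}.

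\subsection{Continuous fields}
Let $P(E)$ be the perimeter of $E$ relative to $\Omega$, and let $\cP(\Omega)$ be the algebra of measurable sets $E\subset\Omega$ with $P(E)<\infty$. The \emph{flux} of $v\in C_0(\Omega;\Rm)$ is the additive function
\[
E\mapsto\la\ind_E,\dv v\ra=\int_{\Omega\cap\partial^*E}v\cdot\nu_E\,d\cH^{m-1},\qquad E\in\cP(\Omega).
\]
By the coarea formula, it determines the action of $\dv v$ on functions of bounded variation. We write $F(E)=o(P(E))$ if for every $\eps>0$ there is $\delta>0$ such that $|F(E)|\leq\eps P(E)$ whenever $0\leq P(E)\leq\delta$.

\begin{IntroTheorem}\label{B}
Let $\Omega$ be any open set. A finitely additive $F:\cP(\Omega)\to\R$ is the flux of some $v\in C_0(\Omega;\Rm)$ if and only if
\begin{enumerate}
\item[(a)] $F(E)=o(P(E))$, and
\item[(b)] for every $\eps>0$ there is $R>0$ such that $|F(E)|\leq\eps P(E)$ whenever $E\subset\{|x|\geq R\}$.
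\end{enumerate}
If $\Omega$ has finite volume, then (a) alone suffices. The infimum of $\|v\|_\infty$ over all solutions is $\sup_{P(E)>0}|F(E)|/P(E)$.
\end{IntroTheorem}

The proof passes through a version for linear forms, Theorem \ref{forms}, which is the counterpart of \cite[Theorems C and E]{DP} for all open sets. In Theorems \ref{A} and \ref{B}, as in \cite{DP}, a solution whose norm is within a factor $1+\eps$ of the infimum can be chosen to depend continuously and positively homogeneously on $F$, \ref{quot}.

One may prefer to test the equation against $\cD(\Omega)$ or $\cD(\Rm)$ only. For $\Omega\neq\Rm$ this is left aside in \cite[\S6.2]{DP}. The next theorem covers both choices.

\begin{IntroTheorem}\label{C}
Let $\Omega$ be any open set, let $X$ be a vector space with $\cD(\Omega)\subset X\subset\{u\in W^{1,1}_\loc(\Omega):\nabla u\in L_1\}$, and let $F:X\to\R$ be linear. There is $v\in C_0(\Omega;\Rm)$ with $\la u,F\ra=-\int_\Omega\nabla u\cdot v$ for all $u\in X$ if and only if
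\begin{enumerate}
\item[(a)] for every compact $K\subset\Omega$ and $\eps>0$ there is $\theta$ such that $|\la\varphi,F\ra|\leq\theta\|\varphi\|_{L_1}+\eps\|\nabla\varphi\|_{L_1}$ for all $\varphi\in\cD(\Omega)$ supported in $K$, and
\item[(b)] there is $0\leq w\in C_0(\Omega)$ such that $|\la u,F\ra|\leq\int_\Omega w|\nabla u|$ for all $u\in X$.
\end{enumerate}
Given such $w$ and any continuous $\sigma:\Omega\to(0,\infty)$, one can arrange that $|v|\leq w+\sigma$ everywhere.
\end{IntroTheorem}

Condition (a) is the criterion of \cite{DPP} for continuous solutions with no boundary condition.

\subsection{Measures}
Let $\cS(\Omega)$ consist of the bounded $u\in C^\infty(\Omega)$ with $\nabla u\in L_1$. We call a finite signed measure $\mu$ on $\Omega$ a \emph{$C_0$-divergence} if there is $v\in C_0(\Omega;\Rm)$ such that
\begin{equation}\label{eq.mu}
\int_\Omega u\,d\mu=-\int_\Omega\nabla u\cdot v\qquad\text{for all }u\in\cS(\Omega).
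\end{equation}
For the data considered in \cite{DP}, this is the notion of solution used there, \ref{precise}. An open set $E\in\cP(\Omega)$ is \emph{smooth} if $\Omega\cap\partial E$ is empty or is a $C^\infty$ hypersurface with $E$ locally on one side.

\begin{IntroTheorem}\label{D}
Let $\Omega$ be any open set. A finite signed measure $\mu$ on $\Omega$ is a $C_0$-divergence if and only if $\mu(E)=o(P(E))$ for smooth $E$. The infimum of $\|v\|_\infty$ is then the supremum of $|\mu(E)|/P(E)$ over smooth $E$ with $P(E)>0$.
\end{IntroTheorem}

This should be compared with the results of Phuc--Torres \cite{PT} in $\Rm$. They characterize the signed measures that admit a bounded solution by $\mu(E)=O(P(E))$, and the non-negative measures that admit a continuous solution by a density condition.

\subsection{Sharp conditions on the domain}
Write $(u)_\Omega$ for the mean of $u$ if $|\Omega|<\infty$, and set $(u)_\Omega=0$ otherwise. The target space in \cite[Theorem E]{DP}, which we call $Y(\Omega)$, consists of the linear forms $F$ on $BV(\Omega)$ such that for every $\eps>0$ there is $\theta$ with
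\begin{equation}\label{eq.Y}
|\la u,F\ra|\leq\theta\|u-(u)_\Omega\|_{L_1}+\eps\|Du\|(\Omega)\qquad\text{for all }u\in BV(\Omega).
\end{equation}

\begin{IntroTheorem}\label{E}
For any open set $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\dv:C_0(\Omega;\Rm)\to Y(\Omega)$ is surjective.
\item[(b)] $|\Omega|<\infty$, and every $f\in L_\infty(\Omega)$ with $\int_\Omega f=0$ is a $C_0$-divergence.
\item[(c)] $|\Omega|<\infty$, and $\min\{|E|,|\Omega\setminus E|\}=o(P(E))$ for $E\in\cP(\Omega)$.
\end{enumerate}
\end{IntroTheorem}

Conditions of type (c) were introduced by Maz'ya \cite{Maz} to characterize the compactness of $W^{1,1}(\Omega)\subset L_1(\Omega)$. Condition (c) lies strictly between the necessary and the sufficient condition in (2) above, \ref{ex.horn}.

Finally, let $1^*=\frac m{m-1}$, let $U(x,s)$ denote the open ball, and put
\[
\eta(\mu,r)=\sup\{s^{1-m}|\mu|(\Omega\cap U(x,s)):x\in\Rm,\ 0<s<r\}.
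\]
For $|\Omega|<\infty$, the space $L_{m,0}(\Omega)$ of \cite{DP} consists of the measurable $f$ with $y^m|\{|f|>y\}|\to0$ as $y\to\infty$.

\begin{IntroTheorem}\label{F}
For any open set $\Omega$ of finite volume, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ satisfies the $(1^*,1)$-Poincar\'e inequality.
\item[(b)] Every finite signed $\mu$ with $\mu(\Omega)=0$ and $\lim_{r\to0}\eta(\mu,r)=0$ is a $C_0$-divergence.
\item[(c)] Every $f\in L_{m,0}(\Omega)$ with $\int_\Omega f=0$ is a $C_0$-divergence.
\item[(d)] Every $f\in L_m(\Omega)$ with $\int_\Omega f=0$ is a $C_0$-divergence.
\end{enumerate}
In (b) one can then take $\|v\|_\infty\leq C\eta(\mu,\infty)$, where $C$ depends on $m$ and the Poincar\'e constant.

The condition in (b) is optimal. If $\lambda\geq0$ is a finite non-atomic measure on an open set, and $h\lambda$ is a $C_0$-divergence for every bounded $h$ with $\int h\,d\lambda=0$, then $\lim_{r\to0}\eta(\lambda,r)=0$.
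\end{IntroTheorem}

Thus \cite[Theorem F]{DP} holds without its boundary weight, \ref{ex.weight}, and without the extension hypothesis. As in \cite{MZ,PT,DP}, the proof uses a version of Gustin's boxing inequality \cite{Gu}. Relative versions are known on John domains; see Huang--Lahti--Li--Wang \cite{HLLW}. We derive the one we need from (a) alone.

\subsection{Scope}
The necessity statements in Theorems \ref{D}, \ref{E} and \ref{F} refer to solutions in the sense of \eqref{eq.mu}. For solutions in the sense of distributions only, the criterion is Theorem \ref{C}. We do not decide whether the right inverses can be chosen uniformly continuous on bounded sets. The proofs of Theorems \ref{A}--\ref{F} do not depend on \cite{DP}.

\section{Notation and preliminaries}

\begin{Par}[Conventions]
We write $|E|=\cL^m(E)$ for Lebesgue measure and $\alpha(k)$ for the volume of the unit ball of $\R^k$. The mollifiers $\Phi_r$ are non-negative, radial, and supported in $U(0,r)$. The dual of $C_0(\Omega;\Rm)$ is the space $M(\Omega;\Rm)$ of finite vector measures. We use two classical facts due to de Rham \cite{dR}.
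\claim{A}{A vector distribution on $\Omega$ that annihilates all solenoidal fields in $C_c^\infty(\Omega;\Rm)$ is the gradient of a distribution.}
\claim{B}{If $g\in\cD(\Omega)$ has zero integral on each component of $\Omega$, then $g=\dv w$ for some $w\in C_c^\infty(\Omega;\Rm)$.}
\label{derham}
\end{Par}

\begin{Par}[Metric quotients]\label{quot}
A linear map $Q$ between Banach spaces is a \emph{metric quotient} if it is surjective and $\|y\|=\inf\{\|x\|:Qx=y\}$ for all $y$. A bounded operator is a metric quotient if its adjoint is an isometry. By Michael \cite[Proposition 7.2]{Mi}, for each $\eps>0$ a metric quotient has a continuous, positively homogeneous right inverse $I$ with $\|I(y)\|\leq(1+\eps)\|y\|$.
\end{Par}

\begin{Par}[Bounded variation]\label{bv}
Let $\BVd(\Omega)$ consist of those $u\in L_{1,\loc}(\Omega)$ whose gradient $Du$ is a finite measure. Every distribution with such a gradient belongs to it. We set $BV_p(\Omega)=\BVd(\Omega)\cap L_p(\Omega)$, $BV=BV_1$, and $P(E)=\|D\ind_E\|(\Omega)$. We use freely the coarea formula, lower semicontinuity and local compactness \cite[Chapter 3]{AFP}, and the inequality
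\begin{equation}\label{eq.prod}
\|D(\psi u)\|(\Omega)\leq\int_\Omega|\psi|\,d\|Du\|+\int_\Omega|u||\nabla\psi|
\end{equation}
for Lipschitz $\psi$. By Sard's theorem, $\{u>t\}$ is smooth for a.e.\ $t$ when $u\in\cS(\Omega)$. For $v\in C_0(\Omega;\Rm)$ and $u\in\BVd(\Omega)$ put $\la u,\dv v\ra=-\int_\Omega v\cdot dDu$.
\claim{A}{If $u_k\to u$ in $L_{1,\loc}(\Omega)$ and $\sup_k\|Du_k\|(\Omega)<\infty$, then $\la u_k,\dv v\ra\to\la u,\dv v\ra$.}
This is clear for $v\in C_c^\infty(\Omega;\Rm)$, and follows for all $v$ by density.
\claim{B}{If $u\in\BVd(\Omega)$ is bounded, there are $u_k\in\cS(\Omega)$ with $\|u_k\|_\infty\leq\|u\|_\infty$ and $\limsup_k\|\nabla u_k\|_{L_1}\leq\|Du\|(\Omega)$, such that $u_k(x)\to\lim_{r\to0}\Phi_r*u(x)$ wherever this limit exists.}
\begin{proof}
This is the usual construction. Take a locally finite partition of unity $(\chi_i)_{i\geq1}$ in $\cD(\Omega)$. Put $u_k=\sum_i\chi_i\,(\Phi_r*u)$, where $r=r_{i,k}<\min\{1/k,\dist(\spt\chi_i,\partial\Omega)\}$ is so small that $\|\Phi_r*\chi_i-\chi_i\|_\infty$ and $\int|\nabla\chi_i||\Phi_r*u-u|$ are at most $2^{-i}/k$. Since
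\[
\nabla u_k=\sum_i\chi_i\,(\Phi_r*Du)+\sum_i\nabla\chi_i\,(\Phi_r*u-u),
\]
we get $\|\nabla u_k\|_{L_1}\leq(1+1/k)\|Du\|(\Omega)+1/k$. The other assertions are immediate.
\end{proof}
\end{Par}

\begin{Par}[Full spaces]\label{full}
A subspace $X\subset\BVd(\Omega)$ is \emph{full} if it contains the indicator of each component of $\Omega$, and every $u\in\BVd(\Omega)$ is the limit in $L_{1,\loc}$ of functions $u_k\in X$ with $\limsup_k\|Du_k\|(\Omega)\leq\|Du\|(\Omega)$.
\claim{A}{The spaces $\cS(\Omega)$ and $\Sigma(\Omega)=\operatorname{span}\{\ind_E:E\in\cP(\Omega)\}$ are full. So is $BV_p(\Omega)$ if $|\Omega|<\infty$.}
\begin{proof}
By truncation it suffices to approximate bounded $u$. For $\cS(\Omega)$, and for $BV_p(\Omega)\supset\cS(\Omega)$, use \ref{bv}(B). For $\Sigma(\Omega)$, let $0<s<h$. The function $s+h\lfloor(u-s)/h\rfloor$ is within $h$ of $u$, and its variation is at most $h\sum_{k\in\mathbb Z}P(\{u\geq s+kh\})$. The average of this sum over $s\in(0,h)$ is $\|Du\|(\Omega)$.
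\end{proof}
\end{Par}

\section{The free space \texorpdfstring{$\cF(\Omega,\rho)$}{F(Omega,rho)}}

\begin{Par}[The distance $\rho$]\label{rho}
An \emph{$\Omega$-curve} is a $1$-Lipschitz map $\gamma:[0,\ell]\to\Rm$ such that $\gamma(t)\in\Omega$ for a.e.\ $t$. By the area formula, $\rho(a,b)$ is the infimum of $\ell$ over the $\Omega$-curves from $a$ to $b$. Thus $\rho$ is a distance with values in $[0,\infty]$. It satisfies $\rho(a,b)\geq|a-b|$, with equality if $[a,b]\subset\Omega$. The relation $\rho<\infty$ therefore divides $\Omega$ into countably many open classes.

Let $\Lip(\Omega,\rho)$ be the space of functions $u:\Omega\to\R$ with
\[
\|u\|_\rho=\sup\{|u(b)-u(a)|/\rho(a,b):0<\rho(a,b)<\infty\}<\infty,
\]
modulo those with $\|u\|_\rho=0$. Let $\cF(\Omega,\rho)$ be the closed span, in its dual, of the forms $\delta_b-\delta_a$ with $\rho(a,b)<\infty$. This is the $\ell_1$-sum of the usual free spaces of the classes. Hence its dual is $\Lip(\Omega,\rho)$, and $\|\delta_b-\delta_a\|=\rho(a,b)$; see \cite[Chapter 3]{We}. The Euclidean distance gives $\cF(\Omega)$ in the same way. Restricting forms to Euclidean Lipschitz functions defines $\iota:\cF(\Omega,\rho)\to\cF(\Omega)$, and $\|\iota\|\leq1$.
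\end{Par}

\begin{Par}[A gradient operator]\label{grad}
Each $u\in\Lip(\Omega,\rho)$ is $\|u\|_\rho$-Lipschitz on every ball in $\Omega$, and so is differentiable a.e. Let $\gamma:[0,\ell]\to\Rm$ be an $\Omega$-curve with endpoints in $\Omega$. Its subarcs are $\Omega$-curves, so $u\circ\gamma$ is Lipschitz on the set $\gamma^{-1}(\Omega)$, which is relatively open and of full measure. It extends to a Lipschitz function on $[0,\ell]$, whence
\begin{equation}\label{eq.ftc}
u(\gamma(\ell))-u(\gamma(0))=\int_{\gamma^{-1}(\Omega)}(u\circ\gamma)'(t)\,dt.
\end{equation}
\claim{A}{$\|\nabla u\|_{L_\infty}=\|u\|_\rho$ for all $u\in\Lip(\Omega,\rho)$.}
\begin{proof}
The inequality $\leq$ is clear. Conversely, $u$ is $\|\nabla u\|_{L_\infty}$-Lipschitz on each ball in $\Omega$. So the integrand in \eqref{eq.ftc} is bounded by $\|\nabla u\|_{L_\infty}$.
\end{proof}
\claim{B}{If $v\in L_1(\Omega;\Rm)$, extended by zero, is solenoidal in $\Rm$, then $\int_\Omega\nabla u\cdot v=0$ for all $u\in\Lip(\Omega,\rho)$.}
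\begin{proof}
\step{i} The gradients of the truncations of $u$ converge boundedly a.e.\ to $\nabla u$, so we may assume that $u$ is bounded. We may also assume that $\lambda=|v|\cL^m$ is a probability measure. Let $\xi$ be a Borel field with $|\xi|\leq1$ and $v=|v|\xi$.

We use the superposition principle \cite[Theorem 8.2.1]{AGS}: if a narrowly continuous family of probability measures $(\lambda_t)_{0\leq t\leq1}$ solves $\partial_t\lambda_t+\dv(\xi\lambda_t)=0$ with $\xi$ bounded and Borel, then there is a probability measure $\pi$ on the absolutely continuous solutions $\gamma:[0,1]\to\Rm$ of $\gamma'=\xi(\gamma)$ under which $\gamma(t)$ has law $\lambda_t$ for every $t$. It applies to $\lambda_t=\lambda$.

\step{ii} The measure $\lambda$ is concentrated on the set of points of $\Omega$ at which $u$ is differentiable. By Fubini's theorem, $\pi$-a.e.\ $\gamma$ lies in this set for $t=0$, for $t=1$, and for a.e.\ $t$. Such a $\gamma$ is an $\Omega$-curve, and \eqref{eq.ftc} gives
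\[
0=\int\big(u(\gamma(1))-u(\gamma(0))\big)\,d\pi=\int_0^1\!\!\int(\nabla u\cdot\xi)(\gamma(t))\,d\pi\,dt=\int_\Omega\nabla u\cdot v.\qedhere
\]
\end{proof}
\end{Par}

\begin{proof}[Proof of Theorem \ref{A}(A)]
\step{i} For $v\in L_1(\Omega;\Rm)$ define a form $Qv$ on $\Lip(\Omega,\rho)$ by $\la u,Qv\ra=-\int_\Omega\nabla u\cdot v$. Then $\|Qv\|\leq\|v\|_{L_1}$. If $v$ is smooth and compactly supported in a ball $U(a,r)\subset\Omega$, then $Qv$ is the Bochner integral $\int(\delta_x-\delta_a)\dv v(x)\,dx$, which lies in $\cF(\Omega,\rho)$. Such fields span a dense subspace, so $Q$ maps $L_1(\Omega;\Rm)$ into $\cF(\Omega,\rho)$.

\step{ii} The adjoint of $Q$ is $-\nabla$, an isometry by \ref{grad}(A). So $Q$ is a metric quotient. Clearly $\dv=\iota\circ Q$.

\step{iii} If $\dv v=0$, then testing with $\cD(\Rm)$ shows that $v$ is solenoidal in $\Rm$. If $v$ is solenoidal in $\Rm$, then $Qv=0$ by \ref{grad}(B), and so $\dv v=0$. Thus the three conditions are equivalent. Since $Q$ is surjective, $\iota$ is injective, and all the assertions follow.
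\end{proof}

For measures, the conclusion takes the form of a transport problem.

\begin{Theorem}\label{transport}
Let $\mu$ be a finite signed measure on $\Omega$. Then
\[
\inf\{\|v\|_{L_1}:v\in L_1(\Omega;\Rm),\ \dv v=\mu\text{ in }\cD'(\Rm)\}=\inf_\pi\int\rho\,d\pi,
\]
where $\pi$ ranges over the measures on $\Omega\times\Omega$ with marginals $\mu^+$ and $\mu^-$, and $\inf\emptyset=\infty$.
\end{Theorem}

\begin{proof}
\step{i} If $\int\rho\,d\pi<\infty$, then $G=\int(\delta_a-\delta_b)\,d\pi(a,b)$ is a Bochner integral in $\cF(\Omega,\rho)$. It has norm at most $\int\rho\,d\pi$ and acts on $\cD(\Rm)$ as $\mu$. Theorem \ref{A}(A) gives the inequality $\leq$.

\step{ii} Suppose that $\dv v=\mu$. By Smirnov's theorem \cite{Sm}, see also \cite[Proposition 3.8 and Theorem 5.1]{PS}, there is a finite measure $\zeta$ on rectifiable arcs whose initial and terminal points have distributions $\mu^+$ and $\mu^-$, and such that $\int\cH^1(A\cap\im\gamma)\,d\zeta\leq\int_A|v|$ for all Borel sets $A$. Taking $A=\Rm\setminus\Omega$ shows that the length of $\zeta$-a.e.\ arc is at least the $\rho$-distance between its endpoints. Taking $A=\Rm$ then shows that the joint distribution $\pi$ of the endpoints satisfies $\int\rho\,d\pi\leq\|v\|_{L_1}$.
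\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(B)]
If $\Lambda<\infty$, the two distances are bi-Lipschitz equivalent. So $\iota$ is an isomorphism with $\|\iota^{-1}\|\leq\Lambda$, and (A) applies. Conversely, let $\dv$ be surjective. By the open mapping theorem there is $C$ with $\inf\{\|v\|_{L_1}:\dv v=F\}\leq C\|F\|_{\cF(\Omega)}$ for all $F$. For any such $C$, Theorem \ref{transport} applied to $\delta_b-\delta_a$ gives $\rho(a,b)\leq C|a-b|$.
\end{proof}

\section{The range of the divergence on \texorpdfstring{$C_0(\Omega;\Rm)$}{C0}}

\subsection*{Linear forms}
For a full space $X$, let $X^*$ be the Banach space of linear forms $F$ on $X$ that satisfy $|\la u,F\ra|\leq C\|Du\|(\Omega)$ for some $C$. The least such $C$ is denoted $\|F\|_*$.

\begin{Theorem}\label{forms}
Let $\Omega$ be any open set and let $X$ be full. Let $F:X\to\R$ be linear, with $\la u,F\ra=0$ whenever $Du=0$. The following are equivalent.
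\begin{enumerate}
\item[(a)] $F=\dv v$ on $X$ for some $v\in C_0(\Omega;\Rm)$.
\item[(b)] $\la u_k,F\ra\to0$ whenever $u_k\in X$, $u_k\to0$ in $L_{1,\loc}(\Omega)$, and $\sup_k\|Du_k\|(\Omega)<\infty$.
\item[(c)] For every $\eps>0$ there are a compact $K\subset\Omega$ and $\theta>0$ such that
\[
|\la u,F\ra|\leq\theta\|u\|_{L_1(K)}+\eps\|Du\|(\Omega)\qquad\text{for all }u\in X.
\]
\end{enumerate}
These forms make up a closed subspace of $X^*$, onto which $\dv$ is a metric quotient.
\end{Theorem}

\begin{proof}
\step{i} Let $Z$ be the closure in $C_0(\Omega;\Rm)$ of the solenoidal fields of class $C_c^\infty$. By \ref{derham}(A), its annihilator is $\{Du:u\in\BVd(\Omega)\}$. By the Hahn--Banach theorem, and then by fullness and \ref{bv}(A),
\[
\dist(v,Z)=\sup\{|\la u,\dv v\ra|:u\in\BVd(\Omega),\ \|Du\|(\Omega)\leq1\}=\|\dv v\|_*.
\]
So $\dv$ induces an isometry of $C_0(\Omega;\Rm)/Z$ into $X^*$. Its range is therefore closed, and it is a metric quotient onto that range.

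\step{ii} That (a) implies (b) is \ref{bv}(A). Suppose that (c) fails for some $\eps$, and let $(K_k)$ be an exhaustion of $\Omega$. There are $u_k\in X$ with $1=\la u_k,F\ra>k\|u_k\|_{L_1(K_k)}+\eps\|Du_k\|(\Omega)$, contradicting (b).

\step{iii} Assume (c) and fix $\eps$. View $F$ as a form on the image of $X$ in $L_1(K)\times M(\Omega;\Rm)$ under $u\mapsto(u|_K,Du)$, and extend it by the Hahn--Banach theorem. This gives $f\in L_\infty(\Omega)$, vanishing outside $K$, such that
\[
\Big|\la u,F\ra-\int_\Omega uf\Big|\leq\eps\|Du\|(\Omega)\qquad\text{for all }u\in X.
\]
Testing with indicators shows that $f$ has zero integral on each component of $\Omega$. For small $r$ the same holds for $\Phi_r*f\in\cD(\Omega)$. By \ref{derham}(B), $\Phi_r*f=\dv w$ with $w\in C_c^\infty(\Omega;\Rm)$. Moreover,
\[
\Big|\int_\Omega u\,(f-\Phi_r*f)\Big|\leq\|f\|_\infty\|u-\Phi_r*u\|_{L_1(K)}\leq r\|f\|_\infty\|Du\|(\Omega).
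\]
Thus $\|F-\dv w\|_*\leq2\eps$ for small $r$. By (i), $F$ is in the range.
\end{proof}

\subsection*{Fluxes}

\begin{proof}[Proof of Theorem \ref{B}: necessity]
Let $F$ be the flux of $v$ and let $\eps>0$. Choose $w\in C_c^\infty(\Omega;\Rm)$ with $\|v-w\|_\infty\leq\eps$. Then $|F(E)|\leq\eps P(E)+|\int_E\dv w|$. The last term vanishes if $E$ misses $\spt w$, which proves (b). Next write $w$ as a finite sum of fields $w_i\in C_c^\infty(U_i;\Rm)$, where the $U_i\subset\Omega$ are balls. By the relative isoperimetric inequality in $U_i$,
\[
\Big|\int_E\dv w_i\Big|\leq\|\dv w_i\|_\infty\min\{|E\cap U_i|,|U_i\setminus E|\}\leq C_iP(E)^{m/(m-1)}.
\]
This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}: sufficiency and the norm]
Fix $\eps>0$ and take $\delta$ as in (a). Choose $\ell>0$ with $2\alpha(m-1)\ell^{m-1}\leq\delta/2$.

\step{i} \emph{If $E\in\cP(\Omega)$ and $\diam E\leq\ell$, then $|F(E)|\leq3\eps P(E)$.}

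We may assume that $P(E)>\delta$. The measure $\|D\ind_E\|$ is finite and vanishes on $\cH^{m-1}$-null sets, so it charges at most countably many hyperplanes. Choose a unit vector $e$ that is normal to none of them. Cut $\Rm$ by hyperplanes normal to $e$ into $N=\lceil2P(E)/\delta\rceil$ slabs $S_i$, the outer two being half-spaces, each of $\|D\ind_E\|$-measure at most $\delta/2$.

Every hyperplane section of $E$ has area at most $\alpha(m-1)\ell^{m-1}$. Apply \eqref{eq.prod} to Lipschitz functions of $x\cdot e$, of total variation at most $2$, that approximate $\ind_{S_i}$. In the limit,
\[
P(E\cap S_i)\leq\delta/2+2\alpha(m-1)\ell^{m-1}\leq\delta.
\]
Hence $|F(E)|\leq N\eps\delta\leq\eps(2P(E)+\delta)\leq3\eps P(E)$.

\step{ii} \emph{There is $\theta_0$ such that $|F(E)|\leq3\eps P(E)+\theta_0|E|$ for all $E\in\cP(\Omega)$ of finite volume.}

Partition $\Rm$ by a grid of cubes $Q_i$ of side $h=\ell/\sqrt m$. For almost every translate of the grid,
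\[
\sum_iP(E\cap Q_i)=P(E)+2\cH^{m-1}\Big(E\cap\bigcup_i\partial Q_i\Big).
\]
The average of the last term over all translates is $2m|E|/h$. Choose a translate for which it is no larger than this. The sets $E_n=E\setminus\bigcup_{i\leq n}Q_i$ satisfy $P(E_n)\leq\sum_{i>n}P(E\cap Q_i)\to0$, so $F(E_n)\to0$ by (a). Hence $F(E)=\sum_iF(E\cap Q_i)$, and (i) gives the claim with $\theta_0=6\eps m/h$.

\step{iii} \emph{There are $\theta>0$ and an open $\Omega'\subset\Omega$ of finite volume such that $|F(E)|\leq3\eps P(E)+\theta|E\cap\Omega'|$ for all $E\in\cP(\Omega)$.}

If $|\Omega|<\infty$, take $\Omega'=\Omega$; condition (b) is not used. Otherwise take $R$ as in (b) and $\Omega'=\Omega\cap U(0,R+1)$. Averaging over $s\in(R,R+1)$, we find $s$ such that $E'=E\cap U(0,s)$ and $E''=E\setminus U(0,s)$ satisfy
\[
P(E')+P(E'')\leq P(E)+2|E\cap\Omega'|.
\]
Apply (ii) to $E'$ and (b) to $E''$. The claim follows with $\theta=\theta_0+6\eps$.

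\step{iv} Choose a compact $K\subset\Omega$ with $\theta|\Omega'\setminus K|\leq\eps\delta$. If $P(E)>\delta$, then $\theta|E\cap\Omega'|\leq\theta|E\cap K|+\eps P(E)$. If $P(E)\leq\delta$, then (a) applies directly. So in all cases
\begin{equation}\label{eq.sets}
|F(E)|\leq\theta|E\cap K|+4\eps P(E).
\end{equation}

\step{v} By (a), $F$ vanishes on sets of zero perimeter, and in particular on null sets. It extends to a linear form on $\Sigma(\Omega)$, given by
\[
\la u,F\ra=\int_0^\infty\big(F(\{u>t\})-F(\{u<-t\})\big)\,dt.
\]
This form vanishes when $Du=0$. By \eqref{eq.sets} and the coarea formula it satisfies \ref{forms}(c), and $\|F\|_*=\sup_{P(E)>0}|F(E)|/P(E)$. Since $\Sigma(\Omega)$ is full, Theorem \ref{forms} completes the proof.
\end{proof}

\subsection*{Distributions}

\begin{proof}[Proof of Theorem \ref{C}]
\step{i} If $v$ exists, then (b) holds with $w=|v|$, and (a) follows by approximating $v$ uniformly by smooth compactly supported fields.

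Assume (a) and (b). After decreasing $\sigma$ we may suppose that $\sigma\in C_0(\Omega)$. Apply the Hahn--Banach theorem to the subspace $\{w\nabla u:u\in X\}$ of $L_1(\Omega;\Rm)$. This gives a measurable field $v_0$ with $|v_0|\leq w$ and $\la u,F\ra=-\int_\Omega\nabla u\cdot v_0$ for all $u\in X$. We modify $v_0$ locally to make it continuous.

\step{ii} Choose open sets $U_j\Subset V_j\Subset\Omega$, $j\geq1$, with $(V_j)$ locally finite in $\Omega$, and a partition of unity $\chi_j\in\cD(U_j)$ on $\Omega$. For $u\in\cS(U_j)$ put
\[
\la u,F_j\ra=-\int\nabla u\cdot\chi_jv_0=\la\chi_ju,F\ra+\int u\,\nabla\chi_j\cdot v_0.
\]
The first expression vanishes if $\nabla u=0$. The second, together with (a), shows that $F_j$ satisfies \ref{forms}(c) in $U_j$. So $F_j=\dv c_j$ for some $c_j\in C_0(U_j;\Rm)$, which we extend by zero. Members of $\cD(\Rm)$ restrict to members of $\cS(U_j)$. Therefore $z_j=\chi_jv_0-c_j$ is solenoidal in $\Rm$.

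\step{iii} Define the continuous field
\[
v_j=c_j+\Phi_{r_j}*z_j=\Phi_{r_j}*(\chi_jv_0)+(c_j-\Phi_{r_j}*c_j).
\]
The functions $\chi_jw$ and $c_j$ are uniformly continuous, and $\inf_{V_j}\sigma>0$. So we can take $r_j$ so small that $\spt v_j\subset V_j$ and $|v_j|\leq\chi_jw+2^{-j}\sigma$. Then $v=\sum_jv_j$ is continuous and $|v|\leq w+\sigma$. In particular, $v\in C_0(\Omega;\Rm)$.

The field $v_j-\chi_jv_0=\Phi_{r_j}*z_j-z_j$ is bounded, solenoidal, and compactly supported in $\Omega$. Hence it is orthogonal to $\nabla u$ for every $u\in W^{1,1}_\loc(\Omega)$. Summing over $j$ by dominated convergence gives $\int\nabla u\cdot v=\int\nabla u\cdot v_0$ for all $u\in X$.
\end{proof}

\section{Measures, and the geometry of \texorpdfstring{$\Omega$}{Omega}}

\subsection*{The criterion for measures}

\begin{proof}[Proof of Theorem \ref{D}]
\step{i} Assume \eqref{eq.mu} and let $E$ be smooth. The functions $u_k$ that \ref{bv}(B) associates with $\ind_E$ converge to $1$ on $E$, to $\frac12$ on $\Omega\cap\partial E$, and to $0$ elsewhere. Let $g\in C^\infty(\R)$ equal $0$ on $(-\infty,\frac23]$ and $1$ on $[\frac56,\infty)$. Then $g\circ u_k\to\ind_E$ everywhere and boundedly, and the gradients are bounded in $L_1$. By \eqref{eq.mu} and \ref{bv}(A),
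\begin{equation}\label{eq.gauss}
\mu(E)=\la\ind_E,\dv v\ra.
\end{equation}
Thus $\mu(E)=o(P(E))$, by the necessity part of Theorem \ref{B}.

\step{ii} Assume conversely that $\mu(E)=o(P(E))$ for smooth $E$. Taking for $E$ the components of $\Omega$, we see that $\int u\,d\mu=0$ if $u\in\cS(\Omega)$ and $\nabla u=0$. Taking small balls, we see that $\mu$ has no atoms.

Fix $\eps$ and the corresponding $\delta$. If $E$ is smooth and $|\mu|(E)\leq\eps\delta$, then $|\mu(E)|\leq\eps P(E)$: this is the hypothesis if $P(E)\leq\delta$, and is trivial otherwise. Integrating over level sets, we obtain
\begin{equation}\label{eq.small}
\Big|\int u\,d\mu\Big|\leq\eps\|\nabla u\|_{L_1}\qquad\text{if }u\in\cS(\Omega)\text{ and }|\mu|(\{u\neq0\})\leq\eps\delta.
\end{equation}

\step{iii} Choose a compact $K\subset\Omega$ with $|\mu|(\Omega\setminus K)\leq\eps\delta$. As $\mu$ has no atoms, there are non-negative $\varphi_1,\dots,\varphi_N\in\cD(\Omega)$ with $|\mu|(\spt\varphi_i)\leq\eps\delta$, whose sum is at most $1$ and equals $1$ on $K$. Put $\varphi_0=1-\sum_{i\geq1}\varphi_i$. For $u\in\cS(\Omega)$, apply \eqref{eq.small} to each $\varphi_iu$ and add:
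\[
\Big|\int u\,d\mu\Big|\leq\eps\|\nabla u\|_{L_1}+\eps\sum_{i=0}^N\int|\nabla\varphi_i||u|.
\]
Each $\nabla\varphi_i$ has compact support in $\Omega$. So \ref{forms}(c) holds with $X=\cS(\Omega)$, and $\mu$ is a $C_0$-divergence.

\step{iv} By the coarea formula, $\|\mu\|_*\leq\sup_E|\mu(E)|/P(E)$. By \eqref{eq.gauss}, this supremum is at most $\|v\|_\infty$ for every solution $v$. Theorem \ref{forms} gives the value of the infimum.
\end{proof}

\begin{Remark}\label{precise}
If $\mu=f\cL^m$, then \eqref{eq.mu} extends by \ref{bv} to all bounded $u\in\BVd(\Omega)$, and by truncation to all $u\in\BVd(\Omega)$ with $uf\in L_1$.

If $\eta(\mu,r)\to0$, a covering argument shows that $|\mu|$ vanishes on sets of $\sigma$-finite $\cH^{m-1}$ measure. So $|\mu|$-a.e.\ point is a Lebesgue point of any given $u\in\BVd(\Omega)$, by \cite[Theorem 3.78]{AFP}. In the same way, $\int u^*d\mu=\la u,\dv v\ra$ whenever the precise representative $u^*$ is $|\mu|$-summable.
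\end{Remark}

\begin{Par}[A choice of signs]\label{signs}
The following will be used twice.
\claim{A}{Let $\lambda\neq0$ be a finite non-negative measure and let $\lambda(E_j)\to0$. There is a bounded $h$ with $\int h\,d\lambda=0$ such that $h\geq\frac12$ on $E_j$ for infinitely many $j$.}
Indeed, pass to a subsequence whose union $A$ satisfies $\lambda(A)\leq\lambda(\Omega)/2$, and put $h=\ind_A-\lambda(A)/\lambda(\Omega)$.
\end{Par}

\subsection*{Bounded data}

\begin{proof}[Proof of Theorem \ref{E}]
\step{i} (a)$\Rightarrow$(b). Suppose that $|\Omega|=\infty$. Then $u\mapsto\int_\Omega u$ belongs to $Y(\Omega)$, so there is $C$ with $\int_\Omega u\leq C\|Du\|(\Omega)$ for all $u\in BV(\Omega)$. Put $V(R)=|\Omega\cap U(0,R)|$ and take $u=\min\{1,(2-|x|/R)^+\}$. We get $V(R)\leq CV(2R)/R$. Hence $V(2R)\geq2^{m+1}V(R)>0$ for all large $R$, which contradicts $V(R)\leq\alpha(m)R^m$.

So $|\Omega|<\infty$. Now $\cS(\Omega)\subset BV(\Omega)$, and each bounded $f$ of integral zero defines a member of $Y(\Omega)$. This proves (b).

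\step{ii} (b)$\Rightarrow$(a). Let $F\in Y(\Omega)$ and $\eps>0$. By \eqref{eq.Y} and the Hahn--Banach theorem, there is a bounded $f$ of integral zero with $|\la u,F\ra-\int uf|\leq\eps\|Du\|(\Omega)$ on $BV(\Omega)$. By (b) and \ref{precise}, $f=\dv v$ on $BV(\Omega)$. So $F$ is in the $\|\cdot\|_*$-closure of the range of $\dv$. That range is closed, by Theorem \ref{forms} with $X=BV(\Omega)$.

\step{iii} (c)$\Rightarrow$(b). Since $|\int_Ef|\leq\|f\|_\infty\min\{|E|,|\Omega\setminus E|\}$, this follows from Theorem \ref{D}.

\step{iv} (b)$\Rightarrow$(c). A $C_0$-divergence has zero integral on each component, so (b) forces $\Omega$ to be connected. If (c) fails, there are $c>0$ and $E_j\in\cP(\Omega)$ with $P(E_j)\to0$ and $cP(E_j)<|E_j|\leq|\Omega|/2$. A subsequence of $\ind_{E_j}$ converges in $L_{1,\loc}$, hence in $L_1(\Omega)$. The limit is an indicator function with zero gradient and integral at most $|\Omega|/2$, so it is $0$.

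Thus $|E_j|\to0$ along this subsequence. Take $h$ from \ref{signs} with $\lambda=\cL^m|_\Omega$. Then $\int_{E_j}h>cP(E_j)/2$ for infinitely many $j$. But (b) and \ref{precise} make $E\mapsto\int_Eh$ a flux, which contradicts Theorem \ref{B}.
\end{proof}

\begin{Remark}
For $1<p\leq1^*$, replace $L_1$ by $L_p$ in \eqref{eq.Y}. The splitting in step (ii) shows that the resulting space is the target space of \cite[Theorem C]{DP}. That theorem and the necessary condition in \cite[\S5.1]{DP} then show that surjectivity is equivalent to the $(p,1)$-Poincar\'e inequality. So $p=1$ is the only exponent for which that inequality is not the exact condition.
\end{Remark}

\subsection*{The condition on balls}

\begin{Par}[A boxing inequality]\label{boxing}
Assume that $|\Omega|<\infty$ and that the $(1^*,1)$-Poincar\'e inequality holds, that is,
\[
\inf_{y\in\R}\|u-y\|_{L_{1^*}}\leq c\|Du\|(\Omega)\qquad\text{for all }u\in BV_{1^*}(\Omega).
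\]
If $|\{u\neq0\}|\leq|\Omega|/2$, then $|y|\,|\{u\neq0\}|^{1/1^*}\leq\|u-y\|_{L_{1^*}}$ for every $y$. Hence
\begin{equation}\label{eq.sob}
\|u\|_{L_{1^*}}\leq2c\|Du\|(\Omega).
\end{equation}
\claim{A}{There is $\kappa=\kappa(m,c)$ such that every open $E\in\cP(\Omega)$ with $|E|\leq|\Omega|/2$ is covered by balls $U(x_i,r_i)$ with $\sum_ir_i^{m-1}\leq\kappa P(E)$.}
\begin{proof}
Let $\beta=\min\{\alpha(m)/2,(2^{m+2}c)^{-m}\}$. Fix $x\in E$ and put $V(s)=|E\cap U(x,s)|$. This function is continuous and bounded, and it exceeds $\beta s^m$ for small $s$. So there is a least $r=r_x>0$ with $V(2r)=\beta(2r)^m$, and then $V(r)\geq\beta r^m$.

Let $0\leq\psi\leq1$ be $\frac1r$-Lipschitz, equal to $1$ on $U(x,r)$ and to $0$ outside $U(x,2r)$. Apply \eqref{eq.sob} and \eqref{eq.prod} to $\psi\ind_E$:
\[
\beta^{1-1/m}r^{m-1}\leq2c\,\|D\ind_E\|(\Omega\cap U(x,2r))+2^{m+1}c\beta\,r^{m-1}.
\]
By the choice of $\beta$, the last term is at most half of the left side. Therefore
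\[
r_x^{m-1}\leq4c\beta^{1/m-1}\|D\ind_E\|(\Omega\cap U(x,2r_x)).
\]
In particular the radii are bounded. By Vitali's covering lemma, there are disjoint balls $U(x_i,2r_{x_i})$ whose fivefold enlargements cover $E$. Summing the last inequality over them proves the claim.
\end{proof}
\end{Par}

\begin{proof}[Proof of Theorem \ref{F}]
\step{i} (a)$\Rightarrow$(b). Let $E$ be smooth. We have $\mu(\Omega)=0$, and $|\mu|(\Omega\cap\partial E)=0$ by \ref{precise}. So replacing $E$ by $\Omega\setminus\overline E$ changes neither $|\mu(E)|$ nor $P(E)$, and we may assume that $|E|\leq|\Omega|/2$. The radii in \ref{boxing}(A) are at most $(\kappa P(E))^{1/(m-1)}$. Hence
\[
|\mu(E)|\leq\kappa\,\eta\big(\mu,2(\kappa P(E))^{1/(m-1)}\big)\,P(E)
\]
if $P(E)>0$, while $E$ is empty if $P(E)=0$. Theorem \ref{D} gives (b), together with the bound on $\|v\|_\infty$.

\step{ii} (b)$\Rightarrow$(c). Given $f\in L_{m,0}(\Omega)$ and $\eps>0$, choose $y_0$ with $|\{|f|>y\}|\leq(\eps/y)^m$ for all $y\geq y_0$. For measurable $A\subset\Omega$,
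\[
\int_A|f|\leq y_0|A|+\int_0^\infty\min\{|A|,(\eps/y)^m\}\,dy=y_0|A|+\tfrac m{m-1}\,\eps|A|^{1-1/m}.
\]
Hence $\eta(f\cL^m,r)\to0$. Also (c)$\Rightarrow$(d), since $L_m\subset L_{m,0}$.

\step{iii} (d)$\Rightarrow$(a). The dual of $L_{1^*}(\Omega)/\R$ is the space of $f\in L_m(\Omega)$ of integral zero. By (d), the set $\{u\in\cS(\Omega):\|\nabla u\|_{L_1}\leq1\}$ is weakly bounded in this quotient, and so it is bounded. This is the Poincar\'e inequality on $\cS(\Omega)$. It extends to $BV_{1^*}(\Omega)$ by \ref{bv}(B) and truncation.

\step{iv} Finally, let $\lambda$ be finite and non-atomic, and suppose that $\eta(\lambda,r)\not\to0$. There are $c'>0$ and sets $E_j=\Omega\cap U(x_j,r_j)$ with $r_j\to0$ and $\lambda(E_j)\geq c'r_j^{m-1}$. These sets are smooth, and $P(E_j)\leq m\alpha(m)r_j^{m-1}$. Also $\lambda(E_j)\to0$, because $\lambda$ is finite and has no atoms. With $h$ from \ref{signs}, we have $\int_{E_j}h\,d\lambda\geq c'r_j^{m-1}/2$ for infinitely many $j$. By Theorem \ref{D}, $h\lambda$ is not a $C_0$-divergence.
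\end{proof}

\section{Examples}

\begin{Par}[The distance $\rho$ is not the intrinsic distance]\label{ex.slit}
Let $\Omega$ be the unit disc minus $[0,1)\times\{0\}$. A segment between two points of $\Omega$ meets the slit at most once, so $\rho$ is the Euclidean distance.

In polar coordinates $(r,\vartheta)$, $0<\vartheta<2\pi$, let $v=\psi(r)e_\vartheta$, where $\psi\in\cD((0,1))$ is non-negative and non-zero. This field is solenoidal in $\R^2$. The function $u=r\vartheta$ is Lipschitz for the intrinsic distance of $\Omega$, yet $\int_\Omega\nabla u\cdot v=\int_\Omega\psi>0$. So \ref{grad}(B) fails for the intrinsic distance.
\end{Par}

\begin{Par}[A boundary of positive measure]\label{ex.cantor}
Let $N\subset\R$ be a compact nowhere dense set of positive measure, and let $\Omega=\R^2\setminus(N\times[0,1])$. This set is connected and dense. The pencil condition of \cite{DP} refers only to $\overline\Omega$ and to absolute continuity, so it holds here as it does in $\R^2$.

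Take $s<t$ outside $N$, on either side of a density point of $N$, and put $a=(s,\frac12)$ and $b=(t,\frac12)$. A curve from $a$ to $b$ of length less than $\frac12$ stays in $\R\times[0,1]$, so it has positive length in $N\times[0,1]$. Hence $\rho(a,b)\geq\frac12$, although $t-s$ can be arbitrarily small. By Theorem \ref{A}(B), $\dv$ is not surjective.
\end{Par}

\begin{Par}[Euclidean Lipschitz functions do not detect the range]\label{ex.soft}
Let $a=(-1,0)$, $b=(2,0)$, and
\[
\Omega=U(a,1)\cup U(b,1)\cup\bigcup_{j\geq1}(0,1)\times(2^{-j},3\cdot2^{-j-1}).
\]
By continuity, every Lipschitz $u$ satisfies $|u(b)-u(a)|\leq3\|\nabla u\|_{L_\infty(\Omega)}$.

However, an $\Omega$-curve from $a$ to $b$ would lie in $\overline\Omega$ and would leave the closed left disc for the last time at the origin. Because of the gaps between the rectangles, its second coordinate would then remain $0$ for some time. During that time it would be outside $\Omega$, which is impossible. So $\rho(a,b)=\infty$, and $\delta_b-\delta_a$ is not in the range of $\dv$, by Theorem \ref{transport}.
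\end{Par}

\begin{Par}[A horn and a cusp]\label{ex.horn}
Let $\Omega=\{x_1>0,\ 0<x_2<e^{-x_1}\}$. The map $(t,s)\mapsto(t,se^{-t})$ has bounded derivative and carries the measure $e^{-t}dt\,ds$ on $(0,\infty)\times(0,1)$ to Lebesgue measure on $\Omega$. This product measure satisfies the $L_1$ Poincar\'e inequality, since both factors do. So $\Omega$ satisfies the $(1,1)$-Poincar\'e inequality. But $E=\Omega\cap\{x_1>t\}$ has $|E|=P(E)=e^{-t}$, so condition (c) of Theorem \ref{E} fails.

Now let $\Omega=\{0<x_1<1,\ 0<x_2<x_1^2\}$. The set $\Omega\cap\{x_1<t\}$ has area $t^3/3$ and perimeter $t^2$. So the $(2,1)$-Poincar\'e inequality fails, and $\Omega$ is not a $BV$-extension set.

The field $(x_1,2x_2)$ is tangent to both sides of the cusp and has divergence $3$. Cut it off between $x_1=t$ and $x_1=2t$, where $t<\frac12$, and apply the divergence theorem on $E\in\cP(\Omega)$. This gives
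\[
|E\cap\{x_1<t\}|\leq CtP(E)+C|E\cap\{x_1>t\}|,
\]
with $C$ absolute. The domain $\Omega\cap\{x_1>t\}$ is Lipschitz. So, after replacing $E$ by its complement if necessary, $|E\cap\{x_1>t\}|\leq C_tP(E)^2$. As $t$ is arbitrary, condition (c) of Theorem \ref{E} holds.
\end{Par}

\begin{Par}[Removing the boundary weight]\label{ex.weight}
Let $\Omega$ be bounded and put $d(x)=\dist(x,\partial\Omega)$. The hypothesis of \cite[Theorem F]{DP} includes the following: for each $\eps>0$ there is $\tau\leq\frac12$ such that
\[
|\mu|(U(x,r))\leq\eps\,d(x)\,r^{m-1}\qquad\text{for }x\in\Omega\text{ and }r\leq\tau d(x).
\]
If $r>\tau d(x)$, cover $\Omega\cap U(x,r)$ with bounded overlap by balls $U(y,\tau d(y))$. These have radii at most $2r$, and we obtain $|\mu|(\Omega\cap U(x,r))\leq C\eps\tau^{-1}r^m$. Hence $\eta(\mu,r)\to0$, and Theorem \ref{F} applies to all the measures considered there.

It applies to more. Let $\Omega$ be a ball, $\frac1m\leq s<1$, and $f=d^{-s}-(d^{-s})_\Omega$. Then $\eta(f\cL^m,r)=O(r^{1-s})$, so $f$ is a $C_0$-divergence. This $f$ neither satisfies the weighted condition nor belongs to $L_{m,0}(\Omega)$.
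\end{Par}

\end{document}
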